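\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[One-sided Liouville theorems]{One-sided Liouville theorems for linear operators satisfying the maximum principle}
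\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be the generator of a L\'evy process in $\R^d$. Alibaud, del Teso, Endal and Jakobsen showed that bounded solutions of $\cL[u]=0$ are periodic and determined when they are all constant. We replace boundedness by an arbitrary subexponential bound on the negative part of $u$, measured along the process. For every $\cL$, such a solution is, along the group of periods, a positive mixture of exponentials plus an entire function of arbitrarily small type. This gives a necessary and sufficient condition for the one-sided Liouville property, in both its polynomial and its subexponential form. For two-sided bounds, it removes the Beurling--Domar condition from the best previous result. For symmetric operators we obtain a sharp growth threshold without any moment assumption.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

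A harmonic function in $\R^d$ that lies above some polynomial is itself a polynomial. We study this one-sided form of the Liouville theorem for the operators
\begin{equation}\label{op}
\begin{split}
\cL[u](x)={}&\mathrm{tr}(\sigma\sigma^{\mathtt T}D^2u(x))+b\cdot Du(x)\\
&+\int_{\R^d\setminus\{0\}}\big(u(x+z)-u(x)-z\cdot Du(x)\one_{|z|\le1}\big)\dd\mu(z).
\end{split}
\end{equation}
The only standing assumption is
\begin{equation}\tag{A}
b\in\R^d,\qquad\sigma\in\R^{d\times d},\qquad\mu\ge0,\qquad\int\min\{|z|^2,1\}\dd\mu(z)<\infty.
\end{equation}
Thus $\cL$ is any linear translation invariant operator satisfying the maximum principle, or equivalently the generator of any L\'evy process $(X_t)_{t\geq0}$ with $X_0=0$. A \emph{solution} is a real function $u\in L^1_\loc(\R^d)$ such that $\int_{|z|>1}|u(\cdot+z)|\dd\mu(z)$ is locally integrable and $\cL[u]=0$ in $\mathcal D'(\R^d)$.

Alibaud, del Teso, Endal and Jakobsen \cite{ADEJ} constructed from $(\sigma,b,\mu)$ an explicit closed subgroup $G$ of $\R^d$, written $\overline{G_\mu+W_{\sigma,b+c_\mu}}$ in their notation. They proved that a bounded function is a solution if and only if it is $G$-periodic. Hence all bounded solutions are constant exactly when $G=\R^d$. Consider the symbol
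\[
\kappa(\zeta):=\zeta\cdot\sigma\sigma^{\mathtt T}\zeta+b\cdot\zeta+\int\big(e^{\zeta\cdot z}-1-\zeta\cdot z\one_{|z|\le1}\big)\dd\mu(z),
\]
which is finite on $i\R^d$ and has values in $(-\infty,\infty]$ on $\R^d$. Their theorem, applied to $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$, gives
\begin{equation}\label{dual}
\kappa(i\xi)=0\iff e^{i\xi\cdot g}=1\ \text{ for all }g\in G.
\end{equation}
For unbounded solutions the real zeros matter as well, so we put
\[
E:=\mathrm{span}_\R\,G,\qquad\Lambda:=\{\lambda\in E:\kappa(\lambda)=0\}.
\]

\smallskip
{\em This paper does three things.
\begin{enumerate}[\bf 1.]
\item It characterizes the operators with the one-sided Liouville property, for polynomial and for all subexponential lower bounds.
\item It describes the solutions obeying such lower bounds for every $\cL$.
\item It shows that the range of growth, the exponents and the moment condition in these results cannot be improved in general.
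\end{enumerate}}

The growth of $u$ must be compared with the size of the jumps, because signed solutions can be nonconstant while growing more slowly than every power \cite[Theorem 1.9]{GK}. We therefore measure growth along the process.

\begin{definition}
For a Borel function $f\ge0$ let
\[
N_f(R,t):=\int_0^t\int_{|x|<R}\Ex f(x+X_s)\dd x\dd s.
\]
We call $f$ \emph{$\cL$-tempered} if $N_f(t,t)=O(t^M)$ for some $M$, and \emph{$\cL$-subexponential} if $N_f(t,t)=O(e^{\veps t})$ for every $\veps>0$, as $t\to\infty$.
\end{definition}

Corollary \ref{cor:w} and Example \ref{ex:tail} give explicit sufficient conditions. We write $u^-:=\max\{-u,0\}$.

\begin{theorem}[One-sided Liouville]\label{thm:L}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item Every solution with $\cL$-tempered negative part is a.e. a polynomial.
\item Every solution with $\cL$-subexponential negative part agrees a.e. with an entire function of exponential type zero.
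\item $G=\R^d$ and $\Lambda=\{0\}$, that is, the origin is the only zero of $\kappa$ in $\R^d\cup i\R^d$.
\end{enumerate}
\end{theorem}

This follows from two results in which $G$ is arbitrary. The first extends the periodicity theorem of \cite{ADEJ}, which corresponds to $k=1$ and bounded $u$. Let $\nabla_gu:=u(\cdot+g)-u$.

\begin{theorem}[One-sided periodicity]\label{thm:P}
Let $u$ be a solution and $k\ge1$ an integer such that
\begin{equation}\label{time}
N_{u^-}(R,t)=o(t^{1+k/2})\quad\text{as $t\to\infty$, for each fixed $R>0$.}
\end{equation}
Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $\kappa\ge0$ on $\R^d$, as is the case when $b=0$ and $\mu$ is symmetric;
\item $\Lambda=\{0\}$ and $u^-$ is $\cL$-subexponential;
\item $|u|$ is $\cL$-subexponential.
\end{enumerate}
Then $\nabla_{g_1}\cdots\nabla_{g_k}u=0$ a.e. for all $g_1,\dots,g_k\in G$. In particular, $u$ is $G$-periodic if $k=1$, and $u$ is a polynomial of degree less than $k$ if $G=\R^d$.
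\end{theorem}

In case (i) there is no moment condition on $\mu$, and no uniformity in $R$ is required in \eqref{time}. The second result holds for every operator.

\begin{theorem}[General representation]\label{thm:R}
Let $u$ be a solution with $\cL$-subexponential negative part. For a.e. $x_0\in\R^d$, and for $x_0=0$ if $G=\R^d$, the function $v(x):=u(x_0+x)$ on $G$ has the following properties.
\begin{enumerate}[\rm(a)]
\item There is a measure $m\ge0$ on $\Lambda\setminus\{0\}$ such that, for every $\veps>0$,
\[
v(x)=F_\veps(x)+\int_{|\lambda|>\veps}e^{\lambda\cdot x}\dd m(\lambda)\quad\text{for a.e. }x\in G,
\]
where $F_\veps$ is entire and of exponential type at most $\veps$.
\item If $u^-$ is $\cL$-tempered, then $m$ can be chosen so that, for some integer $k\geq1$ and some polynomial $p$, we have $\int\min\{|\lambda|^{2k},1\}\dd m<\infty$ and
\[
v(x)=p(x)+\int\Big(e^{\lambda\cdot x}-\one_{|\lambda|\le1}\sum_{j=0}^{2k-1}\frac{(\lambda\cdot x)^j}{j!}\Big)\dd m(\lambda)\quad\text{for a.e. }x\in G.
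\]
\end{enumerate}
\end{theorem}

For two-sided bounds $\Lambda$ plays no role, and the polynomial growth condition is necessary as well as sufficient.

\begin{corollary}\label{cor:two}
Let $G=\R^d$ and let $u$ be a solution. Then $u$ is a.e. a polynomial if and only if $|u|$ is $\cL$-tempered. If $|u|$ is $\cL$-subexponential, then $u$ agrees a.e. with an entire function of exponential type zero.
\end{corollary}

We turn to pointwise bounds. A \emph{weight} is a continuous function $w:\R^d\to[1,\infty)$ with $w(x+y)\le Cw(x)w(y)$ and $\log w(x)=o(|x|)$ as $|x|\to\infty$.

\begin{corollary}\label{cor:w}
Let $w$ be a weight such that
\begin{equation}\label{moment}
\int_{|z|>1}w(z)\dd\mu(z)<\infty.
\end{equation}
Then $w$ is $\cL$-subexponential. Let $u$ be a solution, and assume either that $u\ge-Cw$ and $\Lambda=\{0\}$, or that $|u|\le Cw$.
\begin{enumerate}[\rm(a)]
\item If $G=\R^d$, then $u$ agrees a.e. with an entire function of exponential type zero.
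\item If $w$ is subadditive and $w(x)=o(|x|)$, then $u$ is $G$-periodic.
\item If $w(x)=(1+|x|)^\beta$, then $w$ is $\cL$-tempered and $\nabla_{g_1}\cdots\nabla_{g_k}u=0$ for all $k>2\beta$ and $g_1,\dots,g_k\in G$.
\end{enumerate}
\end{corollary}

The number $2\beta$ is optimal, see Example \ref{ex:deg}. When the large jumps are sparse, condition \eqref{moment} is necessary for every weight.

\begin{theorem}[Necessity of the moment condition]\label{thm:N}
Assume that $\mu=\sum_{j\ge1}a_j\delta_{z_j}$ on $\{|z|>1\}$, where $\inf_{i\ne j}|z_i-z_j|\to\infty$ as $j\to\infty$. If a weight $w$ violates \eqref{moment}, then there is a smooth solution $u\not\equiv0$ with $|u|\le w$ that vanishes on a ball.
\end{theorem}

Let us compare these statements with earlier work. The bounded case goes back to Choquet and Deny \cite{CD} for random walks. For the operators \eqref{op} it was settled in \cite{ADEJ} and, independently, by Berger and Schilling \cite{BS}; see \cite{BF,KL} for bounded solutions on Lie groups. Nonnegative solutions are mixtures of exponentials. This is due to Deny \cite{Deny} for random walks, and to Grzywny and Kwa\'snicki \cite{GK} in general, after partial results in \cite{BS}.

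For signed unbounded solutions of general L\'evy operators, all the results we know of require a bound on $|u|$. Polynomial growth was treated under moment, tail or smoothness conditions in \cite{FW,Kuhn,BS,BSS,GK}. The fastest growth was reached by Berger, Schilling, Shargorodsky and Sharia \cite{BSSS}. They obtain Corollary \ref{cor:w}(a) when $|u|\le Cw$ and $w$ satisfies the Beurling--Domar condition $\sum_{n\geq1}n^{-2}\log w(nx)<\infty$. Their theorem covers general Fourier multipliers and gives finer bounds on the entire extension, neither of which we pursue. In that generality the Beurling--Domar condition is in a sense optimal, by results of Kaneko discussed in \cite{BSSS}. Corollary \ref{cor:w} shows that it can be dropped for operators with a maximum principle. For instance, $w(x)=e^{|x|/\log(e+|x|)}$ is now allowed.

Several ideas in the proofs come from elsewhere. As in \cite{GK}, we pass to a random walk through an exit distribution and use Deny's theorem. The proof of Theorem \ref{thm:N} refines the counterexample of \cite{GK}. To extract the exponentials we perturb the Bernstein polynomial proof of the theorems of Hausdorff and de Finetti \cite[Chapter VII]{Feller}; related estimates occur in \cite{NP}. The analytic continuation uses Matsuzawa's heat kernel method \cite{Mat}. The growth of harmonic functions along a random walk was studied in $L^2$ in \cite{BDKY,LM}.

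\subsubsection*{Outline of the paper}
All the results above are proved in Section \ref{sec:proofs}. Section \ref{sec:ex} contains examples, most of which concern sharpness.

\subsubsection*{Notation and preliminaries}
Constants $C,C',c$ may change from line to line. An entire function $F$ has \emph{exponential type at most $\veps$} if $|F(z)|\le C_ae^{a|z|}$ for every $a>\veps$.

After a linear change of variables in $E$, the group $G$ is a product of copies of $\R$ and $\Z$. We equip it with a Haar measure, to which ``a.e. on $G$'' refers. The periods of a locally integrable function form a closed group. So if $\nabla_{g_1}\cdots\nabla_{g_k}v=0$ for all $g_i$ in a set generating a dense subgroup of $G$, then the same holds for all $g_i\in G$. For $v\in L^1_\loc(G)$, this means that $v$ is a.e. a polynomial of degree less than $k$.

We use three classical results.

\begin{theorem}[Deny {\cite[Th\'eor\`eme 3]{Deny}}, see also {\cite[Theorem 3.1]{GK}}]\label{deny}
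Let $\nu$ be a probability measure whose support generates a dense subgroup of $G$. If $0\le h\in L^1_\loc(G)$ and $h=\int h(\cdot+z)\dd\nu(z)$ a.e., then $h(x)=\int e^{\lambda\cdot x}\dd m(\lambda)$ a.e. for a unique finite measure $m\ge0$ on $\{\lambda\in E:\int e^{\lambda\cdot z}\dd\nu(z)=1\}$.
\end{theorem}

\begin{theorem}[Cram\'er's lower bound, {\cite[Section 6.1]{DZ}}]\label{cramer}
Let $\nu$ be a probability measure on $\R^d$ with $\int e^{\lambda\cdot z}\dd\nu(z)\in[1,\infty]$ for all $\lambda\in\R^d$. Then $\nu^{*n}(\{|z|<an\})\ge e^{-o(n)}$ for every $a>0$.
\end{theorem}

\begin{theorem}[Phragm\'en--Lindel\"of, see \cite{Boas}]\label{pl}
An entire function of one variable and of finite exponential type has type zero if it is $O(e^{\veps|\zeta|})$ on $\R\cup i\R$ for every $\veps>0$. An entire function of type zero that is bounded on a line is constant.
\end{theorem}

\section{Proofs}\label{sec:proofs}

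We first replace $\cL$ by a random walk on $G$. We then remove from a solution a nonnegative part that carries all its fast growth. Finally we analyse the remainder.

\subsection{Reduction to a random walk}

\begin{lemma}\label{lem:red}
There is a probability measure $\nu$ on $\R^d$ with the following properties, where $Pf:=\int f(\cdot+z)\dd\nu(z)$.
\begin{enumerate}[\rm(a)]
\item The support of $\nu$ generates a dense subgroup of $G$. For $\lambda\in\R^d$, the quantities $\int e^{\lambda\cdot z}\dd\nu-1$ and $\kappa(\lambda)$ are both positive, both zero or both negative.
\item Every solution satisfies $P|u|\in L^1_\loc(\R^d)$ and $Pu=u$ a.e.
\item For $f\ge0$, we have $\sum_{j=0}^{n-1}\int_{|x|<R}P^jf\dd x\le CN_f(R+1,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau':=\inf\{t:|X_t|>1\}$ and $\tau:=\min\{\tau',U\}$, where $U$ is uniform on $[0,1]$ and independent of $X$. Let $\nu$ be the law of $X_\tau$ and $K(A):=\Ex\int_0^\tau\one_A(X_t)\dd t$. Then $K$ is a nonzero finite measure on the closed unit ball, and
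\[
K(A)\le\int_0^1\Prob(t<\tau',\,X_t\in A)\dd t=\Prob(U<\tau',\,X_U\in A)\le\nu(A).
\]
Dynkin's formula reads
\begin{equation}\label{dynkin}
\int\varphi\dd\nu-\varphi(0)=\int\cL[\varphi]\dd K,\qquad\varphi\in C^2_{\rm b}(\R^d).
\end{equation}

(a) By \eqref{dynkin},
\[
\int e^{\zeta\cdot z}\dd\nu-1=\kappa(\zeta)\int e^{\zeta\cdot z}\dd K\quad\text{for }\zeta\in i\R^d.
\]
The same holds for $\zeta\in\R^d$ by monotone convergence, using cut-off functions that equal $1$ on $\{|z|\le3\}$ and increase to $1$. This proves the second claim. If $\int e^{i\xi\cdot z}\dd\nu=1$, then $e^{i\xi\cdot z}=1$ on $\supp\nu\supseteq\supp K$, and so $\kappa(i\xi)=0$. The converse is clear. By \eqref{dual}, the closed group generated by $\supp\nu$ has the same annihilator as $G$, and hence equals $G$.

(b) By \eqref{dynkin}, $\nu=K*(\one_{|z|>1}\mu)$ on $\{|z|>2\}$. Thus $P|u|\in L^1_\loc$. For $\varphi\in C_{\rm c}^\infty$, apply \eqref{dynkin} to $\varphi(x-\cdot)$, multiply by $u(x)$ and integrate. With $\cL^*$ the formal adjoint, Fubini's theorem gives
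\[
\int(Pu-u)\varphi\dd x=\iint u(x)\cL^*[\varphi(\cdot-y)](x)\dd x\dd K(y)=0.
\]

(c) Iterate $\tau$, with independent copies of $U$, to get stopping times $\tau_n\le n$. By the strong Markov property,
\[
\sum_{j<n}\int P^jf(x+y)\dd K(y)=\Ex\int_0^{\tau_n}f(x+X_t)\dd t\le\int_0^n\Ex f(x+X_t)\dd t.
\]
Now integrate over $|x|<R+1$.
\end{proof}

From here until Section \ref{ss:main}, functions are defined on $G$, and we exclude the trivial case $G=\{0\}$. Let
\[
B_r(a):=\{x\in G:|x-a|<r\},\qquad B_r:=B_r(0),\qquad\|f\|_R:=\int_{B_R}|f|.
\]
We call $v$ \emph{harmonic} if $P^n|v|\in L^1_\loc(G)$ for all $n\ge0$ and $Pv=v$ a.e. If $Pv=v$ with an absolutely convergent integral, then induction gives
\begin{equation}\label{abs}
P^n|v|=v+2P^nv^-\qquad\text{and}\qquad P^nv^-\le P^{n+1}v^-.
\end{equation}
For $\veps>0$, let $\cG_\veps$ be the space of functions $f$ with $\|P^n|f|\|_R\le Ce^{\veps(R+n)}$ for all $R$ and $n$. Put $\cG_0:=\bigcap_{\veps>0}\cG_\veps$.

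Suppose that $f\ge0$ and that $Tf=\int f(\cdot+z)\dd\nu'(z)$ for a probability measure $\nu'$ on $\{z\in G:|z-z_0|\le\rho\}$. Then
\begin{equation}\label{shift}
\int_{B_r(a+z_0)}f\le\int_{B_{r+\rho}(a)}Tf,\qquad\int_{B_r(a)}Tf\le\int_{B_{r+\rho}(a+z_0)}f.
\end{equation}

\begin{definition}
A \emph{splitting} is a decomposition $\nu=\sum_{i=0}^qp_i\nu_i$, where $q\ge1$, $p_i>0$, the $\nu_i$ are probability measures, and $\nu_1,\dots,\nu_q$ have compact support. We write $P_i$ for the operator associated with $\nu_i$, and $P^\alpha:=\prod_{i=0}^qP_i^{\alpha_i}$ for $\alpha\in\N_0^{q+1}$.
\end{definition}

Given $g_1,\dots,g_q\in\supp\nu$ and $\eta>0$, we may take for $\nu_i$ the normalized restriction of $\nu$ to $B_\eta(g_i)$, with $p_1,\dots,p_q$ small. We call this a splitting \emph{at $g_1,\dots,g_q$ of radius $\eta$}. As $\eta\to0$, we have $P_i-1\to\nabla_{g_i}$ strongly on $L^1_\loc(G)$, and the same holds for polynomials in these operators.

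\begin{lemma}\label{lem:mono}
Fix a splitting. For each $\alpha$ there is $n\le C(1+|\alpha|)$ such that
\[
\|P^\alpha f\|_R\le(n+1)\|P^nf\|_{R+C(1+|\alpha|)}\quad\text{for all }f\ge0,\ R>0.
\]
In particular, $\|P^\alpha P^j|f|\|_R\le C'e^{C\veps(R+j+|\alpha|)}$ if $f\in\cG_\veps$ and $\veps>0$. The constants $C$ depend only on the splitting.
\end{lemma}

\begin{proof}
Write $P=p_0P_0+(1-p_0)T$, where $T$ is associated with a compactly supported probability measure. Choose $n$ with $\lfloor(n+1)p_0\rfloor=\alpha_0$. Then $\alpha_0$ is a mode of the binomial law with parameters $n,p_0$. Hence $P^nf\ge(n+1)^{-1}T^{n-\alpha_0}P_0^{\alpha_0}f$. Use \eqref{shift} with $z_0=0$ to remove $T^{n-\alpha_0}$ and $\prod_{i\ge1}P_i^{\alpha_i}$.
\end{proof}

\subsection{The nonnegative part of a solution}

Fix a splitting. For $|\alpha|=n\ge1$ and $\Phi:\R^q\to\R$, define
\[
\pi(\alpha):=\frac{n!}{\alpha!}p^\alpha,\qquad y(\alpha):=\Big(\frac{\alpha_i}{np_i}-1\Big)_{i=1}^q,\qquad T_n[\Phi]:=\sum_{|\alpha|=n}\pi(\alpha)\Phi(y(\alpha))P^\alpha.
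\]
The points $y(\alpha)$ stay in a bounded set, and $T_n[1]=P^n$. Let $S_n^\delta:=T_n[\one_{|y|\ge\delta}]$. By Hoeffding's inequality,
\begin{equation}\label{hoef}
\sum_{|\alpha|=n,\ |y(\alpha)|\ge\delta}\pi(\alpha)\le Ce^{-cn},\qquad c=c(\delta)>0.
\end{equation}

\begin{lemma}\label{lem:pos}
Let $v$ be harmonic with $v^-\in\cG_0$.
\begin{enumerate}[\rm(a)]
\item For all $\delta,\veps,R>0$ there is $C$ such that $\|P^jS_n^\delta|v|\|_R\le Ce^{\veps j}$ for all $j$ and $n$.
\item If $0\le\Phi\in C^2(\R^q)$ vanishes near $0$, then $T_n[\Phi]v$ converges a.e. to a harmonic function $h_\Phi\ge0$. If moreover $D^2\Phi$ is supported in $\{2\delta\le|y|\le3\delta\}$, then
\begin{equation}\label{rate}
|h_\Phi-T_n[\Phi]v|\le C\sum_{l>n}l^{-2}\,T_l[\one_{\delta\le|y|\le4\delta}]|v|\quad\text{for }n\ge n_0(\delta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{hoef} and Lemma \ref{lem:mono}, for all $\delta,\veps,R>0$,
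\begin{equation}\label{neg}
\sum_{n\ge1}\|P^jS_n^\delta v^-\|_R\le Ce^{\veps j}.
\end{equation}
Insert $v=\sum_ip_iP_iv$ into $T_n[\Phi]v$. Since $p_i\pi(\alpha-e_i)=\pi(\alpha)\alpha_i/|\alpha|$, we get
\begin{equation}\label{defect}
\begin{gathered}
T_n[\Phi]v-T_{n+1}[\Phi]v=\sum_{|\alpha|=n+1}\pi(\alpha)J_\Phi(\alpha)P^\alpha v,\\
J_\Phi(\alpha):=\sum_{i=0}^q\frac{\alpha_i}{n+1}\Phi(y(\alpha-e_i))-\Phi(y(\alpha)),
\end{gathered}
\end{equation}
where terms with $\alpha_i=0$ are omitted. A direct computation shows that
\begin{equation}\label{mean}
\sum_{i=0}^q\frac{\alpha_i}{n+1}y(\alpha-e_i)=y(\alpha),\qquad|y(\alpha-e_i)-y(\alpha)|\le\frac Cn.
\end{equation}

(a) Take the convex function $\Psi(y):=\max\{|y|-\delta/2,0\}$. By \eqref{mean} and Jensen's inequality, $0\le J_\Psi\le C$. Moreover $J_\Psi(\alpha)=0$ if $|y(\alpha)|<\delta/4$ and $n$ is large. For large $n$, \eqref{defect} therefore gives
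\[
T_{n+1}[\Psi]v\le T_n[\Psi]v+CS_{n+1}^{\delta/4}v^-.
\]
So $\sup_n\int_{B_R}T_n[\Psi]v<\infty$ by \eqref{neg}. Since $T_n[\Psi]v$ is harmonic,
\[
\tfrac\delta2P^jS_n^\delta|v|\le P^jT_n[\Psi](v+2v^-)\le T_n[\Psi]v+CP^jS_n^{\delta/2}v^-.
\]
Integrate over $B_R$ and use \eqref{neg} again.

(b) Suppose that $\Phi=0$ on $\{|y|\le2\delta'\}$. By \eqref{mean} and Taylor's formula, $|J_\Phi(\alpha)|\le Cn^{-2}$, and $J_\Phi(\alpha)=0$ unless $y(\alpha)$ lies within $C/n$ of $\supp D^2\Phi$. Thus, for large $n$,
\[
|T_n[\Phi]v-T_{n+1}[\Phi]v|\le Cn^{-2}S_{n+1}^{\delta'}|v|.
\]
By (a), the sum $W$ of the right-hand sides satisfies $P^jW\in L^1_\loc$ for every $j$. Hence $T_n[\Phi]v$ converges a.e., and the limit is harmonic by dominated convergence. Summing \eqref{defect} gives \eqref{rate}. Finally, $T_n[\Phi]v\ge-CS_n^{\delta'}v^-$, and the right-hand side tends to $0$ a.e. by \eqref{neg}.
\end{proof}

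\subsection{From growth in time to growth in space}

Lemma \ref{lem:pos} gives bounds on a fixed ball. The next lemma transfers them to large balls. The idea is that changing $\alpha$ moves the ball, and that this costs little when $y(\alpha)$ is small.

\begin{lemma}\label{lem:move}
There are a splitting and constants $C_0,R_0\ge1$ with the following property. Let $f\ge0$, $0<\delta\le\frac1{10}$, $R\ge1$, $n\ge C_0R/\delta$ and $A\subseteq\{|y|\le4\delta\}$. Then, with $A':=\{y:\dist(y,A)\le\delta/2\}$,
\[
\|T_n[\one_A]f\|_R\le C_0R^{C_0}e^{C_0\delta R}\max_{1\le l\le2n}\|T_l[\one_{A'}]f\|_{R_0}.
\]
\end{lemma}

\begin{proof}
Choose a basis $z_1,\dots,z_q$ of $E$ in $\supp\nu$. Identify $\beta\in\Z^q$ with $(0,\beta)\in\Z^{q+1}$, and put $z_\beta:=\sum\beta_iz_i$ and $|\beta|:=\sum|\beta_i|$. The points $z_\beta$ form a lattice in $E$. So there are $C_1,R_0\ge1$ such that, for $r\ge R_0$, the ball $B_{2r}$ is covered by at most $C_1$ balls $B_{r/2}(z_\beta)$ with $|\beta|\le C_1r$.

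Take a splitting at $z_1,\dots,z_q$ of radius $\eta:=1/(2C_1)$. By \eqref{shift},
\[
\int_{B_r(a\pm z_i)}P^\alpha f\le\int_{B_{r+\eta}(a)}P^{\alpha\pm e_i}f\quad\text{if $i\ge1$ and }\alpha\pm e_i\ge0.
\]
Applying this $|\beta|$ times to each ball of the cover, we get
\[
\|P^\alpha f\|_{2r}\le C_1\max_{|\beta|\le C_1r}\|P^{\alpha+\beta}f\|_r\quad\text{if }r\ge R_0\text{ and }\min_{i\ge1}\alpha_i\ge C_1r.
\]
Iteration over the radii $r=2^jR_0$ gives a constant $C_2$ such that
\begin{equation}\label{iter}
\|P^\alpha f\|_R\le C_2R^{C_2}\sum_{|\beta|\le C_2R}\|P^{\alpha+\beta}f\|_{R_0}\quad\text{if }\min_{i\ge1}\alpha_i\ge C_2R.
\end{equation}

Now let $|\alpha|=n$, $y(\alpha)\in A$ and $|\beta|\le C_2R$. If $C_0$ is large enough, then
\[
\alpha_i\ge\tfrac12np_i\ge C_2R\ \ (i\ge1),\qquad|\beta|\le\tfrac n2,\qquad|y(\alpha+\beta)-y(\alpha)|\le\frac{CR}n\le\frac\delta2.
\]
In particular, $y(\alpha+\beta)\in A'\subseteq\{|y|\le5\delta\}$. For every multi-index $\gamma$ and $i\ge1$,
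\[
\pi(\gamma)=\big(1+y_i(\gamma+e_i)\big)\pi(\gamma+e_i).
\]
Use this along a shortest lattice path from $\alpha$ to $\alpha+\beta$. Since $|\log(1+t)|\le2|t|$ for $|t|\le\frac12$, we obtain $\pi(\alpha)\le e^{10\delta|\beta|}\pi(\alpha+\beta)$. It remains to multiply \eqref{iter} by $\pi(\alpha)$ and to sum over $\alpha$ for each of the $O(R^q)$ values of $\beta$.
\end{proof}

\begin{proposition}[Decomposition]\label{prop:dec}
Let $v$ be harmonic with $v^-\in\cG_0$. There are positive numbers $\veps_j\downarrow0$ and finite measures $0\le m_1\le m_2\le\cdots$ on $\Lambda$ such that
\begin{equation}\label{dec}
\begin{gathered}
r_j:=v-\int e^{\lambda\cdot x}\dd m_j(\lambda)\ \text{ is harmonic and belongs to }\cG_{\veps_j},\\
\supp(m_{j'}-m_j)\subseteq\{|\lambda|\le\veps_j\}\ \text{ for }j'>j.
\end{gathered}
\end{equation}
In particular, $v\in\cG_0$ if $\Lambda=\{0\}$.
\end{proposition}

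\begin{proof}
Use the splitting of Lemma \ref{lem:move}. Fix a smooth, radial and radially nondecreasing function $\Phi$ that equals $0$ for $|y|\le2$ and $1$ for $|y|\ge3$. For $\delta\le\frac1{10}$, put $\Phi_\delta:=\Phi(\cdot/\delta)$ and $r:=v-h_{\Phi_\delta}$. Since $v=T_n[1]v$, \eqref{rate} gives
\[
|r|\le T_n[\one_{|y|\le4\delta}]|v|+C\sum_{l>n}l^{-2}\,T_l[\one_{\delta\le|y|\le4\delta}]|v|\quad\text{for }n\geq n_0(\delta).
\]
Given $R\ge1$, take $n:=\max\{n_0(\delta),\lceil C_0R/\delta\rceil\}$. Apply $P^k$, and then Lemma \ref{lem:move} with $f=P^k|v|$ to each term:
\[
\|P^k|r|\|_R\le CR^{C_0}e^{C_0\delta R}\Big(\max_{l\le2n}\|P^{k+l}|v|\|_{R_0}+\sup_l\|P^kS_l^{\delta/2}|v|\|_{R_0}\Big).
\]
By \eqref{abs} and Lemma \ref{lem:pos}(a), the bracket is $O(e^{\veps(R+k)})$ for every $\veps>0$. Thus $r\in\cG_{2C_0\delta}$.

Let $\delta_j:=10^{-j}$ and $\veps_j:=2C_0\delta_j$, and let $m_j$ represent $h_{\Phi_{\delta_j}}$ as in Theorem \ref{deny}. It is a measure on $\Lambda$ by Lemma \ref{lem:red}(a). For $j'>j$ we have $\Phi_{\delta_{j'}}\ge\Phi_{\delta_j}$. So $r_j-r_{j'}\ge0$ by Lemma \ref{lem:pos}(b), and $m_{j'}\ge m_j$ by Theorem \ref{deny}.

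Suppose that $\lambda_0\in\supp(m_{j'}-m_j)$ and $0<a<|\lambda_0|$. Every point of $E$ lies within a fixed distance of $G$. Looking near the ray through $\lambda_0$, we find that $\|r_j-r_{j'}\|_R\ge ce^{aR}$ for large $R$. Since $r_j-r_{j'}\in\cG_{\veps_j}$, it follows that $|\lambda_0|\le\veps_j$.

If $\Lambda=\{0\}$, then $v-r_j$ is constant, and so $v\in\cG_{\veps_j}$ for all $j$.
\end{proof}

When $\kappa\ge0$, growth in time alone controls growth in space.

\begin{proposition}\label{prop:cent}
Assume that $\kappa\ge0$ on $\R^d$ and that $\|P^n|v|\|_{R_0}\le e^{o(n)}$. Then $v\in\cG_0$.
\end{proposition}

\begin{proof}
Use the splitting of Lemma \ref{lem:move}. Fix $\delta\le\frac1{10}$, let $R$ be large, and put $n:=\lceil2C_0R/\delta\rceil$. By Lemma \ref{lem:red}(a) and Theorem \ref{cramer}, $\nu^{*n}(B_R)\ge e^{-o(R)}$. By \eqref{hoef}, the measure associated with $T_n[\one_{|y|\le\delta}]$ also gives mass at least $e^{-o(R)}$ to $B_R$. Hence \eqref{shift} and Lemma \ref{lem:move} give, uniformly in $f\ge0$,
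\[
\|f\|_R\le e^{o(R)}\|T_n[\one_{|y|\le\delta}]f\|_{2R}\le e^{2C_0\delta R+o(R)}\max_{l\le2n}\|P^lf\|_{R_0}.
\]
Taking $f=P^k|v|$ shows that $v\in\cG_{3C_0\delta}$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Polynomial growth}

\begin{proposition}\label{prop:deg}
Let $v\in\cG_0$ be harmonic and let $k\ge1$. If $\|P^n|v|\|_R=o(n^{k/2})$ for each $R$, then $\nabla_{g_1}\cdots\nabla_{g_k}v=0$ for all $g_1,\dots,g_k\in G$.
\end{proposition}

\begin{proof}
It suffices to consider $g_i\in\supp\nu$. Take a splitting at $g_1,\dots,g_k$ of radius $\eta$. Let $a_0:=0$, let $0\le a_i\le p_i$ for $i\ge1$, and put $A:=\sum a_i(P_i-1)$. For $\varphi\in C_{\rm c}(G)$ define
\[
\vartheta(\zeta):=\int\varphi\,e^{\zeta A}v=\sum_{n\ge0}\frac{\zeta^n}{n!}\int\varphi\,A^nv.
\]
Since $|A^nv|\le(P+1)^n|v|$, the function $\vartheta$ is entire and of finite exponential type. Because $(P-1)v=0$, we may add $t(P-1)$ to $\zeta A$ for any $t\ge0$. This gives the absolutely convergent expansion
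\begin{equation}\label{poisson}
e^{\zeta A}v=e^{-\sum_ic_i}\sum_\alpha\frac{c^\alpha}{\alpha!}P^\alpha v,\qquad c_i:=tp_i+\zeta a_i\quad(0\le i\le k).
\end{equation}

For real $\zeta$ take $t=|\zeta|$. Then $c_i\ge0$ and $\sum c_i\le2|\zeta|$. By Lemma \ref{lem:mono},
\[
|\vartheta(\zeta)|\le C'\exp\big(2(e^{C\veps}-1)|\zeta|\big)\quad\text{for every }\veps>0.
\]
For imaginary $\zeta$ take $t=|\zeta|^2$. Then $\mathrm{Re}\sum c_i=t$ and $|c_i|\le p_i\sqrt{t^2+t}\le p_i(t+1)$. So $|e^{\zeta A}v|\le e^{-t}e^{(t+1)P}|v|$ by \eqref{poisson}, and therefore
\[
\vartheta(\zeta)=o(t^{k/2})=o(|\zeta|^k)\quad\text{on }i\R.
\]

By Theorem \ref{pl}, $\vartheta$ has type zero. Subtract its Taylor polynomial of degree $k-1$ and divide by $\zeta^k$. The result has type zero and tends to $0$ along $i\R$, so it vanishes. Hence $A^kv=0$ for all admissible $a_i$. The coefficient of $a_1\cdots a_k$ gives $\prod_{i=1}^k(P_i-1)v=0$. Now let $\eta\to0$.
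\end{proof}

\begin{proposition}\label{prop:LK}
Let $v$ be harmonic with $\|P^nv^-\|_R\le C(1+R+n)^M$ for some $M\in\N$. Then $v$ has the form stated in Theorem \ref{thm:R}{\rm(b)}, with $k=M+2$.
\end{proposition}

\begin{proof}
Let $Q\ge0$ be a polynomial on $\R^q$ with $Q(y)=O(|y|^{2k})$ at $0$, and let $g_1,\dots,g_q\in\supp\nu$. We claim that
\begin{equation}\label{Q}
Q(\nabla_{g_1},\dots,\nabla_{g_q})v\ge0.
\end{equation}
Take a splitting at $g_1,\dots,g_q$ of radius $\eta$. With $y_0$ defined by $\sum_{i=0}^qp_iy_i=0$, let
\[
Q_n(y):=\sum_{|\alpha|=n}\pi(\alpha)Q(y(\alpha))\prod_{i=0}^q(1+y_i)^{\alpha_i}.
\]
These are the Bernstein polynomials of $Q$ on a simplex. Hence $\deg Q_n\le\deg Q$ and $Q_n\to Q$ coefficientwise. Since $\sum p_i(P_i-1)$ vanishes on harmonic functions,
\[
T_n[Q]v=Q_n(P_1-1,\dots,P_q-1)v\to Q(P_1-1,\dots,P_q-1)v\quad\text{in }L^1_\loc.
\]
On the other hand $T_n[Q]v\ge-T_n[Q]v^-$, and by Lemma \ref{lem:mono},
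\[
\|T_n[Q]v^-\|_R\le Cn^{M+1}\sum_{|\alpha|=n}\pi(\alpha)|y(\alpha)|^{2k}\le Cn^{M+1-k}\to0.
\]
Letting $\eta\to0$ proves \eqref{Q}.

Let $(z_i)$ be a basis of $E$ in $\supp\nu$, and put
\[
A:=\Big(\sum_i\nabla_{z_i}^2\Big)^k,\qquad a(\lambda):=\Big(\sum_i(e^{\lambda\cdot z_i}-1)^2\Big)^k\ge c\min\{|\lambda|^{2k},1\}\quad(\lambda\in E).
\]
By \eqref{Q} and Theorem \ref{deny}, $Av=\int e^{\lambda\cdot x}\dd m_A$ for a finite measure $m_A\ge0$ on $\Lambda$. By convexity this integral is finite for all $x\in E$. Define $m:=m_A/a$ on $\Lambda\setminus\{0\}$. Then the integral in Theorem \ref{thm:R}(b) converges; call it $H(x)$.

Now let $A':=\nabla_{g_1}\cdots\nabla_{g_{2k}}$ with $g_i\in\supp\nu$, and let $a'(\lambda):=\prod_i(e^{\lambda\cdot g_i}-1)$. Apply \eqref{Q} to $|y|^{2k}+y_1\cdots y_{2k}$ and to $|y|^{2k}$. This gives $A'v=\int e^{\lambda\cdot x}\dd m_{A'}$ for a signed measure $m_{A'}$ on $\Lambda$. Since $AA'v=A'Av$, uniqueness in Theorem \ref{deny} yields $a\,m_{A'}=a'm_A$. So $m_{A'}=a'm$ away from $0$, and $A'(v-H)$ is the constant $m_{A'}(\{0\})$. All differences of $v-H$ of order $2k+1$ therefore vanish, and $v-H$ is a polynomial.
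\end{proof}

\subsection{Analytic continuation}

The set $\Gamma:=\{\xi\in E:e^{i\xi\cdot x}=1\text{ on }G\}$ is a discrete subgroup of $E$, and $E/\Gamma$ is the dual group of $G$. For $v\in\cG_\veps$, $\xi\in E$ and $s>0$, let
\[
F_v(\xi,s):=\int_Gv(x)e^{-i\xi\cdot x-s|x|^2}\dd x.
\]
This function is smooth and $\Gamma$-periodic in $\xi$. Since $-s|x|^2\le\veps^2/s-2\veps|x|$, we have
\begin{equation}\label{heat}
\partial_sF_v=\Delta_\xi F_v,\qquad|F_v(\xi,s)|\le Ce^{\veps^2/s}.
\end{equation}
For $\rho$ so large that $\nu(B_\rho)>0$, put $\psi_\rho(\xi):=\int_{B_\rho}(1-\cos\xi\cdot z)\dd\nu(z)$.

\begin{lemma}\label{lem:F}
For every such $\rho$ and every $c_0>0$, there is $\veps>0$ with the following property. If $v\in\cG_\veps$ is harmonic, then $F_v(\cdot,s)\to0$ uniformly on $\{\psi_\rho\ge c_0\}$ as $s\to0$.
\end{lemma}

\begin{proof}
Use the splitting with $q=1$ and $p_1\nu_1=\frac12\one_{B_\rho}\nu$. Let $t:=1/s$ and $v_t:=e^{tp_0(P_0-1)}v$, so that $v=e^{tp_1(P_1-1)}v_t$. For $\veps\le1$, Lemma \ref{lem:mono} gives $\|v_t\|_R\le C'e^{C\veps(R+t)}$, where $C$ depends only on the splitting. Moreover,
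\[
F_v(\xi,s)=\int_Gv_t\,\omega_t,\qquad\omega_t:=e^{tp_1(P_1^*-1)}\omega,\qquad\omega(x):=e^{-i\xi\cdot x-|x|^2/t},
\]
where $P_1^*$ is the transpose of $P_1$.

We bound $\omega_t$ in two ways. First, $\omega(x)=\Ex e^{-i(\xi+Z)\cdot x}$, where $Z$ is a centered Gaussian vector in $E$ with covariance $(2/t)I$. As $\psi_\rho$ is $\rho$-Lipschitz, $\psi_\rho(\xi)\ge c_0$ implies
\[
|\omega_t|\le\Ex e^{-t\psi_\rho(\xi+Z)/2}\le e^{-c_0t/4}+\Prob\big(|Z|>c_0/(2\rho)\big)\le C'e^{-c_1t}.
\]
Second, $|\omega(x)|\le e^{t-2|x|}$, and so $|\omega_t(x)|\le\exp(e^{2\rho}t-2|x|)$. A geometric mean of the two bounds, with small weight on the second, gives
\[
|\omega_t(x)|\le C'e^{-c_2(t+|x|)},
\]
where $c_2>0$ depends only on $\rho$, $c_0$ and $d$. Any $\veps\le1$ with $C\veps<c_2$ has the required property.
\end{proof}

The function $\psi_\rho$ may be arbitrarily small far from $\Gamma$, see Example \ref{ex:exp}. So Lemma \ref{lem:F} does not control all frequencies at once. However, each bad frequency is surrounded by a small sphere of good ones, and this lets us use the maximum principle for \eqref{heat}.

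\begin{proposition}\label{prop:entire}
Let $v$, $r_j$, $m_j$ and $\veps_j\downarrow0$ satisfy \eqref{dec}, and let $a>0$. For all large $j$, the function $r_j$ agrees a.e. on $G$ with an entire function of exponential type at most $4a$.
\end{proposition}

\begin{proof}
We may assume that every nonzero element of $\Gamma$ has length greater than $4a$. As $\rho\to\infty$, $\psi_\rho$ increases to a function that is positive off $\Gamma$. Hence on each compact subset of $E\setminus\Gamma$, some $\psi_\rho$ has a positive minimum. Fix $\rho$ and $c_0>0$ such that
\[
\psi_\rho\ge4c_0\quad\text{on }\{a\le|\xi|\le2a\}.
\]
Let $j$ be so large that $\veps_j<a$ and Lemma \ref{lem:F} applies to $r_j$ with these $\rho,c_0$. Write $F:=F_{r_j}$ and $\Omega:=\{\xi\in E:\dist(\xi,\Gamma)\ge a\}$.

\smallskip
\emph{Step 1: $F(\cdot,s)\to0$ uniformly on compact subsets of $\Omega$ as $s\to0$.}
On a given compact subset, Lemma \ref{lem:F} gives this for $F_{r_{j'}}$ when $j'>j$ is large enough. The difference $r_j-r_{j'}$ is the integral of $e^{\lambda\cdot x}$ against a finite measure on $\{|\lambda|\le\veps_j\}$. For such $\lambda$, and for $\xi\in\Omega$ and $s\le1$, Poisson summation gives
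\[
\Big|\int_Ge^{\lambda\cdot x-i\xi\cdot x-s|x|^2}\dd x\Big|\le Cs^{-d/2}\sum_{\gamma\in\Gamma}e^{(|\lambda|^2-|\xi+\gamma|^2)/(4s)}\le Cs^{-d/2}e^{(\veps_j^2-a^2)/(4s)}.
\]
The right-hand side tends to $0$.

\smallskip
\emph{Step 2: the convergence is uniform on $\Omega$.}
It is uniform on $\{\psi_\rho\ge c_0\}$. Let $\xi_0\in\Omega$ with $\psi_\rho(\xi_0)<c_0$. By periodicity $\dist(\xi_0,\Gamma)>2a$, so the ball $\{|\xi-\xi_0|\le a\}$ lies in $\Omega$. The function $\sqrt{2\psi_\rho(\xi)}$ is the norm of $e^{i\xi\cdot z}-1$ in $L^2(B_\rho,\nu)$, and so it is even and subadditive. For $|\xi-\xi_0|=a$ we get
\[
\sqrt{\psi_\rho(\xi)}\ge\sqrt{\psi_\rho(\xi-\xi_0)}-\sqrt{\psi_\rho(\xi_0)}\ge\sqrt{c_0}.
\]
Apply the maximum principle for the heat equation on $\{|\xi-\xi_0|\le a\}\times[s_0,s]$, and let $s_0\to0$ using Step 1. We obtain
\[
|F(\xi_0,s)|\le\sup\{|F(\xi,s')|:\psi_\rho(\xi)\ge c_0,\ 0<s'\le s\}.
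\]
This bound does not depend on $\xi_0$ and tends to $0$ with $s$.

\smallskip
\emph{Step 3: the entire extension.}
Take $\chi\in C_{\rm c}^\infty(\{\xi\in E:|\xi|<2a\})$ with $\chi=1$ for $|\xi|\le a$. Normalize $\dd\xi$ so that Fourier inversion holds on $G$. For $z\in E+iE$, put
\[
H(z,s):=\int_E\chi(\xi)F(\xi,s)e^{i\xi\cdot z+s\,z\cdot z}\dd\xi.
\]
Let $\varphi\in C_{\rm c}^\infty(G)$. By Parseval's formula,
\[
\int_G\big(r_j-H(\cdot,s)\big)\varphi=\int_{E/\Gamma}(1-\chi(\xi))F(\xi,s)\Big(\int_G\varphi(x)e^{s|x|^2+i\xi\cdot x}\dd x\Big)\dd\xi.
\]
For $s\le1$ the inner integral is bounded in $L^1(E/\Gamma)$. By Step 2, $H(\cdot,s)\to r_j$ in the sense of distributions on $G$ as $s\to0$.

By \eqref{heat} and integration by parts,
\[
\partial_sH(z,s)=\int_EF(\xi,s)\big(\Delta\chi+2iz\cdot D\chi\big)e^{i\xi\cdot z+s\,z\cdot z}\dd\xi.
\]
The derivatives of $\chi$ are supported in $\Omega$, and $F$ is bounded on $\Omega\times(0,1]$. Thus
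\[
|\partial_sH(z,s)|\le C(1+|z|)e^{2a|z|+s|z|^2}\quad\text{for }s\le1.
\]
So $H(\cdot,s)$ converges locally uniformly to an entire function $H_0$, and $H_0=r_j$ a.e. on $G$. For $|z|\ge a$ take $s=a/|z|$. By \eqref{heat} and $\veps_j<a$,
\[
|H_0(z)|\le|H(z,s)|+C(1+|z|)e^{3a|z|}\le Ce^{4a|z|}.
\]
Composing with the orthogonal projection onto $E+iE$ extends $H_0$ to $\mathbb C^d$.
\end{proof}

\subsection{Proofs of the main results}\label{ss:main}

We return to solutions $u$ on $\R^d$, which we take to be Borel functions. Theorems \ref{thm:P} and \ref{thm:R} are trivial if $G=\{0\}$. For $f\ge0$ on $\R^d$ and $r,R\ge1$, Fubini's theorem gives
\begin{equation}\label{coset}
\int_{|x_0|<r}\|f(x_0+\cdot)\|_R\dd x_0\le CR^d\int_{|x|<r+R}f\dd x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Let $0\le\chi\in C_{\rm c}(\R^d)$, and define a continuous function on $G$ by $v(x):=\int\chi(x_0)u(x_0+x)\dd x_0$. By Lemma \ref{lem:red} and the monotonicity in \eqref{abs},
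\[
\int_{|x|<R}P^nu^-\dd x\le\frac CnN_{u^-}(R+1,2n)=o(n^{k/2}).
\]
Hence, by \eqref{coset} and \eqref{abs}, $v$ is harmonic and $\|P^n|v|\|_R=o(n^{k/2})$ for each $R$.

Next, $v\in\cG_0$. In case (i) this is Proposition \ref{prop:cent}. In case (iii) it follows from Lemma \ref{lem:red}(c) and \eqref{coset}. In case (ii) the same two facts give $v^-\in\cG_0$, and Proposition \ref{prop:dec} applies.

By Proposition \ref{prop:deg}, $\nabla_{g_1}\cdots\nabla_{g_k}v(0)=0$. Since $\chi$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Apply \eqref{coset} to $f=P^nu^-$, multiply by $e^{-\veps(R+n)}$, and sum over integers $R\ge1$ and $n\ge0$. The sum is finite by Lemma \ref{lem:red}(c). Using countably many $r$ and $\veps$, we find that $v^-\in\cG_0$ for a.e. $x_0$. If $u^-$ is $\cL$-tempered, the factors $(R+n)^{-M}$ with $M$ large give in the same way the bound required in Proposition \ref{prop:LK}. By Lemma \ref{lem:red}(b), \eqref{coset} and \eqref{abs}, $v$ is harmonic for a.e. $x_0$. If $G=\R^d$, all this holds directly for $v=u$.

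(a) Take the measures $m_j$ of Proposition \ref{prop:dec}, and let $m:=\sup_jm_j$ on $\Lambda\setminus\{0\}$. If $\veps_j\le\veps$, then $m=m_j$ on $\{|\lambda|>\veps\}$, so
\[
v-\int_{|\lambda|>\veps}e^{\lambda\cdot x}\dd m=r_j+\int_{|\lambda|\le\veps}e^{\lambda\cdot x}\dd m_j.
\]
Now apply Proposition \ref{prop:entire} with $a=\veps/4$.

(b) This is Proposition \ref{prop:LK}. The formula in (b) implies (a) with the same $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Assume (c). Then (a) follows from Theorem \ref{thm:P}(ii) with $k$ large, and (b) follows from Theorem \ref{thm:R}(a), in which $m=0$.

If (c) fails, then there is a nonnegative solution $1+\cos(\xi\cdot x)$ with $\xi\ne0$, or $e^{\lambda\cdot x}$ with $\lambda\ne0$. Neither has exponential type zero, so both (a) and (b) fail.
\end{proof}

For the corollaries, write $X=X^\rho+Y^\rho$ for $\rho\ge1$. Here $Y^\rho$ is the compound Poisson process formed by the jumps longer than $\rho$, and $X^\rho$ is independent of it. We recall two facts from \cite[Section 25]{Sato}. First, $\Ex e^{\lambda\cdot X^\rho_t}=e^{t\kappa_\rho(\lambda)}$, where $\kappa_\rho$ is finite and continuous and $\kappa_\rho(0)=0$. Second, if $\beta\ge1$ and $\int_{|z|>1}|z|^\beta\dd\mu<\infty$, then $\sup_{t\le1}\Ex|X_t|^\beta<\infty$. In that case Minkowski's inequality gives
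\begin{equation}\label{mom}
\Ex|X_t|^\beta\le C(1+t)^\beta.
\end{equation}
For $X^\rho$, this bound holds with every $\beta\ge1$.

\begin{proof}[Proof of Corollary \ref{cor:two}]
If $|u|$ is $\cL$-subexponential, then $u$ is harmonic and $u\in\cG_0$. So Proposition \ref{prop:entire} applies with $m_j=0$ and $r_j=u$. If $|u|$ is $\cL$-tempered, then $u$ is a polynomial by Theorem \ref{thm:P}(iii).

Conversely, let $u$ be a polynomial solution of degree $k$. Let $V$ be the finite-dimensional span of its translates, with any norm. For a.e. $x$, the translate $u(x+\cdot)$ is integrable for $\one_{|z|>1}\mu$, and these translates span $V$. Hence every element of $V$ is integrable, and so is the operator norm $z\mapsto\|\nabla_z\|_{V\to V}$.

Any product of $k+1$ differences vanishes on $V$. Thus the translation $\prod_{i=1}^n(1+\nabla_{z_i})$ by $z_1+\dots+z_n$ has norm at most
\[
\sum_{I\subseteq\{1,\dots,n\},\ |I|\le k}\ \prod_{i\in I}\|\nabla_{z_i}\|_{V\to V}.
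\]
It follows that $\Ex\|u(\cdot+Y^1_t)\|_V\le C(1+t)^k$. Since
\[
|u(x+X_t)|\le C(1+|x|+|X_t^1|)^k\|u(\cdot+Y_t^1)\|_V,
\]
independence and \eqref{mom} for $X^1$ show that $|u|$ is $\cL$-tempered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:w}]
After multiplying $w$ by a constant, we may assume $w(x+y)\le w(x)w(y)$. Given $\veps>0$, choose $\rho$ with $\int_{|z|>\rho}w\dd\mu\le\veps$. Then
\[
\Ex w(x+X_t)\le e^{\veps t}w(x)\Ex w(X_t^\rho).
\]
For every $a>0$ we have $w(x)\le C_a\sum_i\cosh(ax_i)$. Taking $a$ small gives $\Ex w(X_t^\rho)\le Ce^{\veps t}$. So $w$ is $\cL$-subexponential, and (ii) or (iii) of Theorem \ref{thm:P} holds.

(a) Use Theorem \ref{thm:L} or Corollary \ref{cor:two}.

(b) By subadditivity, $\Ex w(x+X_t)\le w(x)+\Ex w(X_t^\rho)+\veps t$. Also $\Ex w(X_t^\rho)=o(t)$, because $w(x)=o(|x|)$ and $\Ex|X_t^\rho|=O(t)$. Thus \eqref{time} holds with $k=2$. For $g\in G$ and a.e. $x$, we get $u(x+ng)=u(x)+n\nabla_gu(x)$ for all $n\in\Z$. The sublinear lower bound forces $\nabla_gu(x)=0$.

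(c) For $\beta<1$, use (b) and its proof. For $\beta\ge1$, \eqref{mom} gives $\Ex w(x+X_t)\le C(1+|x|+t)^\beta$. So $w$ is $\cL$-tempered and \eqref{time} holds for $k>2\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
In this proof, balls are open balls of $\R^d$ and $B_0=\emptyset$. Choose a nonzero $u_0\in C_{\rm c}^\infty(B_1)$ with $|u_0|\le\frac12$ that vanishes on $B_{1/2}$.

Suppose that $u_n\in C_{\rm c}^\infty(\R^d)$ satisfies $\cL[u_n]=0$ on $B_n$. Let $f_n:=\chi_n\cL[u_n]$, where $\chi_n\in C_{\rm c}^\infty(B_{n+2})$ equals $1$ on $B_{n+1}$. Let $I$ be a finite set of indices $j$ for which $z_j$ is at distance more than $2n+5$ from the origin and from all other atoms. Define
\[
\Sigma:=\sum_{j\in I}a_jw(z_j),\qquad v_n:=-\frac1\Sigma\sum_{j\in I}w(z_j)f_n(\cdot-z_j).
\]
The terms of $v_n$ have disjoint supports, and $w(z_j)\le C_nw$ on $B_{n+2}(z_j)$. Since \eqref{moment} fails, $\Sigma$ can be made arbitrarily large. We may therefore arrange that $|v_n|\le2^{-n-2}w$.

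The function $v_n$ vanishes on $B_{n+3}$, and
\begin{equation}\label{atom}
v_n(x+z_j)=-\one_{j\in I}\,w(z_j)f_n(x)/\Sigma\quad\text{for }x\in B_{n+2},\ j\ge1.
\end{equation}
Hence $\cL[v_n]=-f_n$ on $B_{n+2}$, and $u_{n+1}:=u_n+v_n$ satisfies $\cL[u_{n+1}]=0$ on $B_{n+1}$.

The sum $u:=u_0+\sum_nv_n$ is locally finite. So $u$ is smooth, $|u|\le w$, and $u=u_0$ on $B_3$. Let $x\in B_n$ and $l\ge n$. Then $v_l=0$ on $B_{n+3}$, and $v_l(x+z_j)=0$ for all $j$ by \eqref{atom}, because $f_l(x)=0$. It follows that $\int_{|z|>1}|u(\cdot+z)|\dd\mu$ is bounded on $B_n$ and that $\cL[u]=\cL[u_n]=0$ there.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The threshold in Theorem \ref{thm:P}]
Let $b=0$ and let $\mu$ be symmetric. Then
\[
\kappa(\lambda)=|\sigma^{\mathtt T}\lambda|^2+\int(\cosh(\lambda\cdot z)-1)\dd\mu\ge0.
\]
So, however heavy the tail of $\mu$ is, a solution that is not $G$-periodic satisfies $\limsup_{t\to\infty}t^{-3/2}N_{u^-}(R,t)>0$ for some $R$. For $\cL=\Delta$, a harmonic polynomial of degree $k$ has $N_{u^-}(R,t)=O(t^{1+k/2})$. Hence $o$ cannot be replaced by $O$ in \eqref{time} for any $k$.
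\end{example}

\begin{example}[The degree $2\beta$ is attained]\label{ex:deg}
In $\R^2$, let $\cL=\mathcal M+\partial_{x_2}$, where
\[
\mathcal M[u](x):=\int_{|z|>1}\big(u(x_1+z,x_2)-u(x)\big)e^{-\sqrt{|z|}}\dd z.
\]
Here $\kappa(\lambda)=\lambda_2$ if $\lambda_1=0$, and $\kappa(\lambda)=\infty$ otherwise. So $\Lambda=\{0\}$. Also $G=\R^2$, and $\mu$ has all polynomial moments. The operator $\mathcal M$ lowers the degree in $x_1$ by two. Hence, for an integer $\beta\ge1$,
\[
u(x):=\sum_{j=0}^\beta\frac{(-x_2)^j}{j!}\mathcal M^j[x_1^{2\beta}]
\]
is a solution of degree $2\beta$. It equals $x_1^{2\beta}$ plus multiples of monomials $x_1^ix_2^j$ with $j\ge1$ and $i+2j\le2\beta$. By Young's inequality, $u\ge-C(1+|x|)^\beta$. So a one-sided bound can allow twice the degree that a two-sided bound does.
\end{example}

\begin{example}[No exponential rate is allowed]\label{ex:exp}
In $\R$, let
\[
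\cL[u](x)=u(x+1)+u(x-1)+u(x+\sqrt2)+u(x-\sqrt2)-4u(x).
\]
Then $G=\R$, $\Lambda=\{0\}$, and $\kappa$ is entire. Choose integers $q_n\to\infty$ with $\dist(q_n\sqrt2,\Z)\to0$. Then $\kappa(\cdot+2\pi iq_n)\to\kappa$ locally uniformly. By Hurwitz's theorem, $\kappa$ has zeros $\zeta_n=2\pi iq_n+o(1)$. For any given $\veps>0$ and all large $n$, the solution $\mathrm{Re}\,e^{\zeta_nx}$ is bounded by $e^{\veps|x|}$, while its exponential type $|\zeta_n|$ tends to infinity. So Theorem \ref{thm:L}(b) does not extend to any positive exponential rate.
\end{example}

\begin{example}[Sparse jumps]
Let $0<\beta<1$ and
\[
\cL[u](x)=\Delta u(x)+\sum_{j\ge2}j^{-1-2\beta}\big(u(x+j^2e_1)+u(x-j^2e_1)-2u(x)\big).
\]
By Corollary \ref{cor:w}(b), every solution with $u\ge-C(1+|x|)^\gamma$ for some $\gamma<\beta$ is constant. By Theorem \ref{thm:N}, this fails at $\gamma=\beta$, even under a two-sided bound.
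\end{example}

\begin{example}[Regular tails]\label{ex:tail}
For measures with regular tails, an integral bound can replace the pointwise one. Assume that $\mu(\{z:|z-y|<1\})\le C|y|^{-d-\beta}$ for $|y|\ge2$ and some $\beta>0$. We claim that $f\ge0$ is $\cL$-tempered whenever
\[
\int f(x)(1+|x|)^{-d-\beta}\dd x<\infty.
\]
Suppose that $|y|\ge2$, that $|X_t-y|<1$, and that $Y^1$ has made $n$ jumps by time $t$. Then $X_t^1$ or one of these jumps has length at least $|y|/(2n+2)$. In the first case use \eqref{mom} for $X^1$ and Markov's inequality. In the second, condition on the other summands and use the bound on $\mu$. Averaging over $n$ gives
\[
\Prob(|X_t-y|<1)\le C(1+t)^C(1+|y|)^{-d-\beta}.
\]
The claim follows because $N_f(t,t)=\int_0^t\int f(y)\Prob(|X_s-y|<t)\dd y\dd s$. Thus, when $G=\R^d$ and $\Lambda=\{0\}$, the integrability condition of \cite[Corollary 1.8(e)]{GK} need only be imposed on $u^-$.
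\end{example}

\end{document}
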